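\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}

\title{On the undecidability of unknotting tunnel systems up to homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a closed graph manifold in which no algorithm decides whether a link with $n$ components is homotopic to a link with tunnel number $n-1$. We also prove that no algorithm decides whether given elements of a 3-manifold group have conjugates that generate it, and that the relative rank of a pair of subgroups is not computable in the group of the open chain of four circles.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $L$ be a link with $n$ components in a closed orientable 3-manifold $M$. Disjoint arcs attached to $L$ form an \textit{unknotting tunnel system} when the resulting graph has a handlebody as its exterior. The \textit{tunnel number} $t(L)$ is the least number of arcs in such a system. The graph has to be connected, so $t(L)\geq n-1$.

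A regular neighborhood of this graph is one side of a Heegaard decomposition, and therefore carries $\pi_1(M)$. Hence a system of $t$ tunnels gives a generating set of $\pi_1(M)$ consisting of one conjugate of each component of $L$ and $t+1-n$ further elements.

Waldhausen \cite{Wa} asked whether the rank of a 3-manifold group is always attained by a generating set coming from a Heegaard decomposition. The answer is negative, by work of Boileau and Zieschang \cite{BZ} for Seifert manifolds and of Li \cite{Li2} for hyperbolic manifolds. Gir\~ao, Nogueira and Salgueiro \cite{GNS1,GNS2} found large families of links in $S^3$ with $t(L)=n-1$, among them satellite chain links with enough components, and deduced that rank and genus agree for their exteriors.

Here we study the relation between generating sets and tunnel systems from the algorithmic side. The group $\pi_1(M)$ only sees $L$ up to \textit{homotopy}, in which the components may pass through themselves and through each other. We write $\bar t(L)$ for the least tunnel number of a link homotopic to $L$. We say that a finite list of elements of a group \textit{generates up to conjugacy} if one can choose one conjugate of each entry so as to obtain a generating set. Thus $\bar t(L)=n-1$ means that the components of $L$ are homotopic to a full system of cores of a Heegaard handlebody, and it implies that they generate $\pi_1(M)$ up to conjugacy.

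Many neighboring problems have algorithmic solutions; see the survey \cite{AFW}. The Heegaard genus of a hyperbolic 3-manifold is computable, by Lackenby \cite{La} and Li \cite{Li1}. So is the rank of a closed hyperbolic 3-manifold group, by Kapovich and Weidmann \cite{KW}. Friedl and Wilton \cite{FW} solved the membership problem, so in any 3-manifold group one can decide whether given elements generate. This is no longer so when the elements are given only up to conjugacy.

\begin{theorem}\label{thm1}
There are a closed orientable graph manifold $M$, an integer $n$ and a computable sequence $L_0, L_1, \ldots$ of $n$-component links in $M$ such that the set
$$\{m : \bar t(L_m)=n-1\}$$
is not recursive. This is also the set of $m$ for which the components of $L_m$ generate $\pi_1(M)$ up to conjugacy.
\end{theorem}

The links $L_m$ have all components but one in common. By passing to connected sums we also rule out computing $\bar t$ with a bounded error.

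\begin{theorem}\label{thm2}
For every $N\geq 1$ there are a closed orientable 3-manifold, an integer $n$ and a computable sequence of $n$-component links in it, each satisfying either $\bar t=n-1$ or $\bar t\geq n-1+N$, such that no algorithm decides which alternative holds.
\end{theorem}

The construction has a consequence for link groups in $S^3$. For a subgroup $H$ of a group $K$, the \textit{relative rank} $r(K,H)$ is the least number of elements that generate $K$ together with $H$. It is computable for finitely generated subgroups of free groups \cite{DS}. By the \textit{open 4-chain} we mean four unknotted circles in a row, each forming a Hopf link with the next.

\begin{theorem}\label{thm3}
The group of the open 4-chain contains a finitely generated subgroup $K$ and a computable sequence of finitely generated subgroups $H_m\leq K$ such that the function $m\mapsto r(K,H_m)$ is not computable.
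\end{theorem}

Niblo and Wise \cite{NW} showed that this group embeds in the group of the square knot. Theorem \ref{thm3} therefore holds for the square knot and for every satellite chain link over it.

The closest earlier result we know of is that of Lohrey and Steinberg \cite{LS}, who proved that membership in finitely generated submonoids is undecidable in the group of the open 4-chain. Our proof is instead a reduction from Hilbert's tenth problem, a standard source of undecidability for equations in groups (see, for instance, \cite{GL}). It uses two classical tools: the affine actions of Baumslag--Solitar groups, and the folding of group actions on trees, due to Stallings \cite{St} and developed in \cite{We,KWM}. The new point is that the choice of conjugates forces relations $\sigma^{-1}h\sigma=h^y$ in which the integer $y$ is free, so that these exponents can serve as the unknowns of an equation.

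We make no claim about the absolute rank of 3-manifold groups or about Waldhausen's question for link exteriors. Our links have many components, and the method does not treat knots or hyperbolic manifolds.

\bigskip

Sections \ref{sec:homotopy}, \ref{sec:sums} and \ref{sec:relative} contain the proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}, in this order. We use Bass--Serre theory as in \cite{Se}.

\section{Tunnel number of links up to homotopy}\label{sec:homotopy}

The proof of Theorem \ref{thm1} rests on the following form of the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Ma}: there is a polynomial $U(m,x_1,\ldots,x_k)$ with integer coefficients such that the set of integers $m\geq 0$ for which $U(m,x)=0$ has a solution $x\in\Z^k$ is not recursive. We fix such a polynomial and let $d$ be its degree. We shall build a manifold from $k$ and $d$, and a link in it from each $P\in\Z[x_1,\ldots,x_k]$ of degree at most $d$.

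Let $\mathcal{M}$ be the set of tuples $\mu=(\mu_1,\ldots,\mu_k)$ of non-negative integers with sum at most $k+d$, and write $y^\mu=y_1^{\mu_1}\cdots y_k^{\mu_k}$. Given $P$, define a polynomial $Q$ with integer coefficients $c_\mu$ by
\begin{equation}\label{eq:Q}
Q(y)=1+3\cdot 2^d\,y_1\cdots y_k\,P\Big(\frac{y_1-1}{2},\ldots,\frac{y_k-1}{2}\Big)=\sum_{\mu\in\mathcal{M}}c_\mu y^\mu .
\end{equation}
Suppose that $y_i=2x_i+1$ with $x\in\Z^k$. Then $Q(y)$ is congruent to $1$ modulo $3$ and modulo each $y_i$. In particular $Q(y)\neq -1$, and $Q(y)=1$ if and only if $P(x)=0$.

Let $G$ be the group with generators
$$h,\qquad a_i,\ b_i,\ \sigma_i,\ \tau_i\quad (1\leq i\leq k),\qquad z_\mu\quad(\mu\in\mathcal{M}),$$
and with the relations saying that $h$ commutes with each of
\begin{equation}\label{eq:G}
a_i,\qquad a_i'=\sigma_ia_i\sigma_i^{-1},\qquad b_i,\qquad b_i'=\tau_ib_i\tau_i^{-1},\qquad z_\mu .
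\end{equation}

\begin{lemma}\label{lem:manifold}
$G$ is the fundamental group of a compact orientable graph manifold $X$ with non-empty boundary.
\end{lemma}
\begin{proof}
Let $S$ be a disk with one hole for each element in \eqref{eq:G}. Give the same names to loops around the holes that form a free basis of $\pi_1(S)$, and let $h$ be the fiber of $S\times S^1$. For each $i$, take the product of a pair of pants with $S^1$, with fiber $f$ and with $\eta,\eta'$ two of the boundary loops of the pants. Glue the torus of $\eta$ to the torus of $a_i$, and the torus of $\eta'$ to the torus of $a_i'$, by maps that exchange the two circle factors. These maps reverse the boundary orientations, so the result is orientable.

The gluings add a stable letter $\sigma_i$ and the relations
$$f=a_i,\qquad \eta=h,\qquad \sigma_if\sigma_i^{-1}=a_i',\qquad \sigma_i\eta'\sigma_i^{-1}=h.$$
After eliminating $f$, $\eta$ and $\eta'$, the relations $[f,\eta]=[f,\eta']=1$ become $[a_i,h]=[a_i',h]=1$, which already hold. Doing the same for $b_i$ and $b_i'$, with stable letter $\tau_i$, gives the presentation of $G$.
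\end{proof}

Write $\sigma^\mu=\sigma_1^{\mu_1}\cdots\sigma_k^{\mu_k}$ and fix an order on $\mathcal{M}$. Let $\E(P)$ be the list formed by the elements
\begin{equation}\label{eq:relators}
a_i'h^{-1},\qquad b_ih^{-1},\qquad b_i'h,\qquad (\sigma^\mu)^{-1}h\,\sigma^\mu z_\mu^{-1},\qquad \zeta=\prod_{\mu\in\mathcal{M}}z_\mu^{c_\mu}
\end{equation}
and the elements
\begin{equation}\label{eq:movers}
\sigma_i,\qquad \tau_i,\qquad u_i=a_ih^{-1}\tau_i ,
\end{equation}
for $1\leq i\leq k$ and $\mu\in\mathcal{M}$. This list has $q=6k+|\mathcal{M}|+1$ entries, and only $\zeta$ depends on $P$. We show that $\E(P)$ generates $G$ up to conjugacy exactly when $P$ has an integer zero.

\begin{lemma}\label{lem:sufficient}
If $P$ has a zero in $\Z^k$, then $\E(P)$ generates $G$ up to conjugacy.
\end{lemma}
\begin{proof}
Let $P(x)=0$ and $y_i=2x_i+1$. Replace each $u_i$ by $h^{-x_i}u_ih^{x_i}$, keep the other entries, and let $H$ be the subgroup they generate. We compute the right action of the generators of $G$ on the cosets $Hh^m$, $m\in\Z$.

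Since $h$ commutes with $a_i'$, $b_i$ and $b_i'$, powers of the first three elements in \eqref{eq:relators} give
$$Hh^m=H(a_i')^m=Hb_i^m=H(b_i')^{-m}.$$
As $\tau_i\in H$, it follows that
$$Hh^m\tau_i=H(b_i')^{-m}\tau_i=H\tau_ib_i^{-m}=Hh^{-m}.$$
By our choice of conjugate, $u_i$ fixes the coset $Hh^{-x_i}$. Hence
$$Hh^{-x_i}a_ih^{-1}=Hh^{-x_i}\tau_i^{-1}=Hh^{x_i}.$$
Since $a_i$ commutes with $h$, this says that $a_ih^{-y_i}\in H$, and so $Ha_i^m=Hh^{y_im}$ for all $m$. As $\sigma_i\in H$, we get
$$Hh^m\sigma_i=H(a_i')^m\sigma_i=H\sigma_ia_i^m=Hh^{y_im}.$$
The fourth element in \eqref{eq:relators} now gives $Hz_\mu=Hh\,\sigma^\mu=Hh^{y^\mu}$. Since $z_\mu$ commutes with $h$, we have $Hh^mz_\mu=Hh^{m+y^\mu}$ for all $m$. Finally,
$$H=H\zeta=Hh^{Q(y)}=Hh.$$
Thus $H$ contains $h$, as well as all $\sigma_i$ and $\tau_i$. By \eqref{eq:relators} it then contains all $a_i$, $b_i$ and $z_\mu$, so $H=G$.
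\end{proof}

For the converse we have to deal with arbitrary conjugates. We use the following folding lemma.

\begin{lemma}\label{lem:tree}
Let a group $\Gamma$, generated by $g_1,\ldots,g_l$, act without inversions on a simplicial tree $T$. Suppose that each $g_j$ is either elliptic or a translation of length one. Suppose also that whenever conjugates of some of the elliptic $g_j$, one for each, fix a common vertex, they freely generate a subgroup that acts freely on the edges of $T$.

Then either $\Gamma$ is free of rank $l$, or $\Gamma$ is generated by conjugates of $g_1,\ldots,g_l$, one for each, two of which are translations whose axes share an edge.
\end{lemma}
\begin{proof}
Replace the $g_j$ by conjugates that still generate $\Gamma$, and choose for each $j$ a vertex $v_j$ fixed by $g_j$ or lying on its axis. Make these choices so that the subtree $D$ spanned by the $v_j$ has as few edges as possible.

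For a vertex $v$ of $D$, let $B_v$ be the subgroup generated by the elliptic $g_j$ with $v_j=v$. Let $E_v$ be the following list of edges at $v$: first the edges of $D$ at $v$, and then the two edges $[v,g_j^{\pm1}v]$ for each translation $g_j$ with $v_j=v$.

\medskip
\noindent{\bf Case 1:} For some $v$, two different entries $e,f$ of $E_v$ satisfy $be=f$ with $b\in B_v$.

Suppose that one of these entries, say $e=[v,v']$, is listed as an edge of $D$. Removing the interior of $e$ splits $D$ into subtrees $D'\ni v'$ and $D''\ni v$. Put $w=b$ if $f$ is also listed as an edge of $D$, and put $w=g_s^{-\epsilon}b$ if $f$ is listed as $[v,g_s^{\epsilon}v]$. In both cases $wv'\in D''$, and $w$ is a word in generators $g_j$ with $v_j=v$. For every $j$ with $v_j\in D'$, replace $g_j$ by $wg_jw^{-1}$ and $v_j$ by $wv_j$. The new elements still generate $\Gamma$. The new vertices lie in the connected set $D''\cup wD'$, which has fewer edges than $D$. This contradicts the choice of $D$.

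Hence both entries come from translations. They do not come from the same $g_j$: if $b[v,g_j^{\epsilon}v]=[v,g_j^{-\epsilon}v]$, then $g_j^{\epsilon}b$ inverts the edge $[v,g_j^{\epsilon}v]$. So $e$ and $f$ come from $g_j$ and $g_s$ with $j\neq s$. Replacing $g_j$ by $bg_jb^{-1}$ gives a generating set in which two axes contain $f$.

\medskip
\noindent{\bf Case 2:} There is no such pair of entries.

Attach to $D$ a loop at $v_j$ for each translation $g_j$. Give this graph the vertex groups $B_v$ and trivial edge groups. Its fundamental group is the free group $F$ on $g_1,\ldots,g_l$, and its Bass--Serre tree $\widetilde T$ has a simplicial map to $T$ which is the identity on $D$ and is equivariant for $F\to\Gamma$.

The edges of $\widetilde T$ at a vertex $v$ of $D$ correspond to the pairs $(b,e)\in B_v\times E_v$, and $(b,e)$ is sent to $be$. These images are distinct, by the assumption of this case and because $B_v$ acts freely on edges. Thus $\widetilde T\to T$ is locally injective, hence injective. The kernel of $F\to\Gamma$ therefore fixes every vertex of $\widetilde T$, so it lies in a vertex group $B_v$. As $B_v$ injects in $\Gamma$, the kernel is trivial and $\Gamma$ is free of rank $l$.
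\end{proof}

\begin{lemma}\label{lem:necessary}
If $\E(P)$ generates $G$ up to conjugacy, then $P$ has a zero in $\Z^k$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the quotient of $G$ by the normal closure of the elements \eqref{eq:relators}. In $\Gamma$ we can eliminate
$$a_i=\sigma_i^{-1}h\sigma_i,\qquad b_i=h,\qquad z_\mu=(\sigma^\mu)^{-1}h\,\sigma^\mu .$$
This leaves a presentation with generators $h,\sigma_i,\tau_i$, in which the only relation involving $\tau_i$ is
\begin{equation}\label{eq:flip}
\tau_ih\tau_i^{-1}=h^{-1}.
\end{equation}
Given $I\subset\{1,\ldots,k\}$ and odd integers $y_i$ for $i\in I$, let $\Gamma_I$ be the quotient of $\Gamma$ by the relations $a_i=h^{y_i}$, $i\in I$. Every relator becomes trivial when $h$ is deleted. So killing $h$ defines an epimorphism
$$\varphi:\Gamma_I\to F_{2k}$$
onto the free group with basis $\sigma_1,\ldots,\sigma_k,\tau_1,\ldots,\tau_k$.

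Call $I$, with its integers $y_i$, \textit{good} if the list
\begin{equation}\label{eq:list}
\sigma_1,\ldots,\sigma_k,\qquad \tau_1,\ldots,\tau_k,\qquad u_i\quad(i\notin I)
\end{equation}
generates $\Gamma_I$ up to conjugacy. By hypothesis the empty set is good. We claim that every good proper subset can be enlarged to a good subset with one more element.

Let $I$ be good and proper. Inversion is an automorphism of the cyclic group $\langle h\rangle$, whatever its order. So, by \eqref{eq:flip}, $\Gamma_I$ is a multiple HNN extension with stable letters $\tau_i$, $i\notin I$, and associated subgroup $\langle h\rangle$. Its base group $A$ is generated by $h$, all the $\sigma_i$, and the $\tau_i$ with $i\in I$. Let $T$ be the Bass--Serre tree and $v$ the vertex with stabilizer $A$. There is one orbit of edges for each $i\notin I$, represented by $e_i=[v,\tau_iv]$, whose stabilizer is $\langle h\rangle$.

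For $i\notin I$ write $u_i=\alpha_i\tau_i$, where $\alpha_i=a_ih^{-1}\in A$. Both $\tau_i$ and $u_i$ are translations of length one. The axis of $\tau_i$ consists of the edges $\tau_i^me_i$, and the axis of $u_i$ of the edges $u_i^m\alpha_ie_i$, $m\in\Z$. The other entries of \eqref{eq:list} lie in $A$ and are elliptic.

We check the remaining hypothesis of Lemma \ref{lem:tree}. Take conjugates of $s$ distinct elliptic entries. Their images under $\varphi$ are linearly independent in the abelianization of $F_{2k}$. They therefore generate a free group of rank $s$, and are a basis of it. Hence the conjugates themselves freely generate a subgroup on which $\varphi$ is injective. This subgroup acts freely on edges, because the edge stabilizers lie in the kernel of $\varphi$.

By \eqref{eq:flip} the first Betti number of $\Gamma_I$ is $2k$, while the list \eqref{eq:list} has more than $2k$ entries. So the first alternative of Lemma \ref{lem:tree} does not hold. We obtain a generating set of conjugates in which two axes share an edge. These axes belong to a conjugate of $\tau_i$ and a conjugate of $u_i$, for the same $i\notin I$.

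After conjugating the whole generating set, the first of these two elements is $\tau_i$ and the common edge is $e_i$. Write the second as $wu_iw^{-1}$. Multiplying $w$ on the right by a power of $u_i$, we may assume that $w\alpha_ie_i=e_i$. Then $w\alpha_i=h^{x_i}$ for some integer $x_i$, and
$$wu_iw^{-1}=h^{x_i}\,\tau_i\,\alpha_i\,h^{-x_i}=\tau_i\,a_i\,h^{-2x_i-1}.$$
Put $y_i=2x_i+1$. In $\Gamma_{I\cup\{i\}}$ this generator equals $\tau_i$ and can be dropped. Hence $I\cup\{i\}$ is good, which proves the claim.

By the claim, $I=\{1,\ldots,k\}$ is good for some odd integers $y_i=2x_i+1$. The corresponding group $\Gamma_I$ is generated by $2k$ elements and maps onto $F_{2k}$. Since $F_{2k}$ is Hopfian, $\varphi$ is an isomorphism, so $h=1$ in $\Gamma_I$.

Suppose that $P(x)\neq0$. Then $Q(y)\neq\pm1$, so some prime $p$ divides $Q(y)$. By \eqref{eq:Q}, $p$ divides none of the $y_i$. Let the generators of $G$ act on the right on $\Z/p$ by
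\begin{align*}
m\cdot h&=m+1, & m\cdot a_i&=m+y_i, & m\cdot \sigma_i&=y_im,\\
m\cdot b_i&=m+1, & m\cdot z_\mu&=m+y^\mu, & m\cdot\tau_i&=-m.
\end{align*}
Then $a_i'$ and $b_i'$ translate by $1$ and $-1$. All the elements \eqref{eq:G} are translations and commute with $h$, so this is an action of $G$. The element $(\sigma^\mu)^{-1}h\,\sigma^\mu$ translates by $y^\mu$, and $\zeta$ translates by $Q(y)$, which is zero modulo $p$. Hence the elements \eqref{eq:relators} and $a_ih^{-y_i}$ act trivially. We obtain an action of $\Gamma_I$ in which $h$ is non-trivial, a contradiction. Therefore $P(x)=0$.
\end{proof}

We now pass to links. Let $M$ be the double of $X$, a closed orientable graph manifold. Folding $M$ onto $X$ shows that $G$ is a subgroup of $\pi_1(M)$ and gives a retraction $\rho:\pi_1(M)\to G$. Fix a Heegaard decomposition of $M$, of genus $g$, and let $w_1,\ldots,w_g\in\pi_1(M)$ be the images of a basis of the fundamental group of one of its handlebodies. Put
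$$\kappa_j=w_j\,\rho(w_j)^{-1},$$
an element of the kernel of $\rho$. Let $L(P)$ be a link in $M$ with $n=q+g$ components, representing the conjugacy classes of the entries of $\E(P)$ and of $\kappa_1,\ldots,\kappa_g$.

\begin{lemma}\label{lem:links}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\bar t(L(P))=n-1$;
\item[(b)] the components of $L(P)$ generate $\pi_1(M)$ up to conjugacy;
\item[(c)] $P$ has a zero in $\Z^k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume (a). Then a link homotopic to $L(P)$, together with $n-1$ arcs, is a spine of a Heegaard handlebody. The fundamental group of this connected graph is generated by one conjugate of each of its $n$ circles, and it maps onto $\pi_1(M)$. This gives (b).

If (b) holds, then applying $\rho$ shows that $\E(P)$ generates $G$ up to conjugacy, and (c) follows from Lemma \ref{lem:necessary}.

Assume (c). By Lemma \ref{lem:sufficient} there are conjugates $\gamma_1,\ldots,\gamma_q$ of the entries of $\E(P)$ that generate $G$. Each $\rho(w_j)$ is a word in the $\gamma_i$, and each $\gamma_i$ is a word in the $w_j$. So the three tuples
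\begin{gather*}
(\gamma_1,\ldots,\gamma_q,\kappa_1,\ldots,\kappa_g),\qquad(\gamma_1,\ldots,\gamma_q,w_1,\ldots,w_g),\\
(1,\ldots,1,w_1,\ldots,w_g)
\end{gather*}
are related by Nielsen transformations. Stabilize the Heegaard decomposition $q$ times. This gives a Heegaard handlebody $V$ of genus $n$ and a basis of $\pi_1(V)$ that maps to the third tuple. Therefore another basis of $\pi_1(V)$ maps to the first tuple.

Every automorphism of the fundamental group of a handlebody is induced by a homeomorphism \cite{Mc}. Hence $V$ has a spine made of $n$ disjoint circles, freely homotopic to the elements of this last basis, joined by $n-1$ disjoint arcs. The circles form a link homotopic to $L(P)$, and the arcs are an unknotting tunnel system for it. This gives (a).
\end{proof}

Finally, let $P_m(x)=U(m,x)$ and $L_m=L(P_m)$. Only the component representing $\zeta$ depends on $m$. It can be constructed from the word $\zeta$ as a polygonal curve in a fixed triangulation of $M$, disjoint from the other components, so the sequence $L_m$ is computable. By Lemma \ref{lem:links}, both sets in Theorem \ref{thm1} equal the set of $m$ for which $P_m$ has an integer zero, which is not recursive. This proves Theorem \ref{thm1}.

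\section{Tunnel number of links in connected sums}\label{sec:sums}

For Theorem \ref{thm2} we need to know how far additional tunnels can help. The next lemma is read off from the folding proof of Grushko's theorem \cite{St,KWM}.

\begin{lemma}\label{lem:grushko}
Let $\Pi=A_1*\cdots*A_N*F_s$, where $N\geq1$, the groups $A_\nu$ are non-trivial and $F_s$ is free of rank $s$. Let $\E_\nu$ be a finite list of elements of $A_\nu$. Suppose that $\Pi$ is generated by one conjugate of each entry of each $\E_\nu$ together with $s+e$ further elements. Then $\E_\nu$ generates $A_\nu$ up to conjugacy for at least $N-e$ of the indices $\nu$.
\end{lemma}
\begin{proof}
Write $\Pi$ as the fundamental group of a graph of groups $\mathbb{A}$ with vertex groups $A_1,\ldots,A_N$, trivial edge groups and first Betti number $s$. Represent the given generators by a graph of groups over $\mathbb{A}$ (an $\mathbb{A}$-graph in the sense of \cite{KWM}). Its underlying graph is a wedge of $s+e$ subdivided circles and of one subdivided segment for each entry. The group at the free end of a segment is generated by that entry, and all other groups are trivial.

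Fold this graph until no fold is possible. The edge groups stay trivial, and each fold identifies two edges with a common initial vertex, so the process ends. Up to conjugating vertex groups inside the corresponding $A_\nu$, a fold is of one of two kinds. If the two edges have different terminal vertices, these are merged, the new vertex group is generated by the two old ones, and the first Betti number is unchanged. If they have the same terminal vertex, one generator is added to its group and the first Betti number drops by one.

The final graph is folded and represents all of $\Pi$, so it is $\mathbb{A}$. Hence exactly $e$ folds are of the second kind. For at least $N-e$ indices $\nu$, no generator was ever added at a vertex lying over the vertex of $A_\nu$. Each such $A_\nu$ is generated by one $A_\nu$-conjugate of each entry of $\E_\nu$.
\end{proof}

Let $M$, $n$ and $L_m$ be as in Section \ref{sec:homotopy}. In the connected sum of $N$ copies of $M$, let $L'_m$ be the union of the $N$ copies of $L_m$, a link with $n'=Nn$ components.

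Suppose that $P_m$ has an integer zero. Take the connected sum of $N$ copies of the Heegaard decomposition found in Lemma \ref{lem:links}. Its spine consists of a link homotopic to $L'_m$ and $N(n-1)+(N-1)$ arcs. So $\bar t(L'_m)=n'-1$.

Suppose that $P_m$ has no integer zero, and let $t=\bar t(L'_m)$. The free product of $N$ copies of $\pi_1(M)$ is generated by one conjugate of each component of $L'_m$ and $e=t+1-n'$ further elements. By Lemma \ref{lem:links}, in no factor do the components generate up to conjugacy. Lemma \ref{lem:grushko}, with $s=0$, gives $e\geq N$, that is, $t\geq n'-1+N$.

An algorithm separating the two cases would decide whether $P_m$ has an integer zero. This proves Theorem \ref{thm2}.

\section{Relative rank in chain link groups}\label{sec:relative}

We turn to Theorem \ref{thm3}. Let $K=G*F_q$, where $F_q$ has basis $f_1,\ldots,f_q$. Write $\E(P)=(\varepsilon_1,\ldots,\varepsilon_q)$ and put
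$$H(P)=\langle f_1\varepsilon_1f_1^{-1},\ldots,f_q\varepsilon_qf_q^{-1}\rangle\leq K.$$

\begin{lemma}\label{lem:relative}
$r(K,H(P))=q$ if and only if $P$ has a zero in $\Z^k$.
\end{lemma}
\begin{proof}
The projection $K\to F_q$ kills $H(P)$, so $r(K,H(P))\geq q$.

If $P$ has an integer zero, Lemma \ref{lem:sufficient} gives $v_1,\ldots,v_q\in G$ such that the elements $v_j\varepsilon_jv_j^{-1}$ generate $G$. The subgroup generated by $H(P)$ and the $q$ elements $v_jf_j^{-1}$ contains these elements. It therefore contains $G$, and then each $f_j$. So $r(K,H(P))=q$.

Conversely, if $r(K,H(P))=q$, then Lemma \ref{lem:grushko} applies with $N=1$, $s=q$ and $e=0$. It shows that $\E(P)$ generates $G$ up to conjugacy, and $P$ has an integer zero by Lemma \ref{lem:necessary}.
\end{proof}

\begin{lemma}\label{lem:embedding}
$K$ embeds in the group of the open 4-chain.
\end{lemma}
\begin{proof}
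The group of the open 4-chain is the right-angled Artin group of the path on four vertices \cite{NW}. Kim and Koberda \cite{KK} proved that the right-angled Artin group of every finite forest embeds in it. Adding isolated vertices to a tree adds a free factor, so it suffices to embed $G$ in the right-angled Artin group of a tree.

Take the tree with a central vertex $h$ joined to vertices $a_i,b_i,z_\mu,\xi_i,\xi_i'$, with a further vertex $\theta_i$ joined to each $a_i$ and a further vertex $\theta_i'$ joined to each $b_i$. Let $R$ be its right-angled Artin group. Define $\psi:G\to R$ by
$$\psi(\sigma_i)=\xi_i\theta_i,\qquad\psi(\tau_i)=\xi_i'\theta_i',$$
sending the other generators to the generators with the same names. Then
$$\psi(a_i')=\xi_ia_i\xi_i^{-1},\qquad \psi(\sigma_i^{-1}h\sigma_i)=\theta_i^{-1}h\theta_i,$$
and likewise for $b_i$ and $\tau_i$. In particular $\psi$ respects the relations of $G$.

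By the proof of Lemma \ref{lem:manifold}, $G$ splits as a graph of groups with central vertex group $\langle h\rangle\times F(a_i,a_i',b_i,b_i',z_\mu)$. For each $i$ there is an outer vertex group $\langle a_i\rangle\times F(h,\sigma_i^{-1}h\sigma_i)$, joined to the center by two edges, and a similar one for $b_i$. The group $R$ splits as a star of groups with central vertex group $\langle h\rangle\times F(a_i,b_i,z_\mu,\xi_i,\xi_i')$. For each $i$ it has an outer vertex group $\langle a_i\rangle\times F(h,\theta_i)$, with edge group $\langle h,a_i\rangle$, and a similar one for $b_i$.

The formulas above show that $\psi$ is injective on each vertex group, and that it maps each edge group of $G$ onto an edge stabilizer of $R$. So it induces an equivariant simplicial map of Bass--Serre trees, under which two edges at a vertex that lie in the same orbit of its stabilizer remain distinct.

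Two edges at a vertex could still be identified if they lay over the two edges joining the center to one outer vertex, say that of $a_i$. At the center this would require $\xi_i$ to lie in the product of $\langle h,a_i\rangle$ with the image of the vertex group. That is impossible, since every element of this product has exponent sum zero in $\xi_i$. At the outer vertex the same argument applies with $\theta_i$. Hence the map of trees is locally injective, and so injective. The kernel of $\psi$ then lies in a vertex group, and is trivial.
\end{proof}

Regard $K$ as a subgroup of the group of the open 4-chain, by Lemma \ref{lem:embedding}, and let $H_m=H(P_m)$. Generators of $H_m$ are computable from $m$. By Lemma \ref{lem:relative}, $r(K,H_m)=q$ exactly when $P_m$ has an integer zero. This proves Theorem \ref{thm3}.

\end{document}
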